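# Discrete meromorphic instantons in the nonlinear $O(3)$ sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a lattice energy for the two-dimensional nonlinear $O(3)$ sigma model whose Bogomol'nyi bound is attained by families with all $4N+2$ parameters of the Belavin–Polyakov instantons. The spins lie on the medial graph of a planar quad-graph, whose diagonals need not be orthogonal. The energy is $O(3)$-invariant, has a finite range independent of $N$, and has the usual continuum limit. It is at least $4\pi|N|$ on every admissible field of charge $N$. On any parallelogram-graph, quotients of discrete holomorphic polynomials attain this bound exactly, and they approximate every continuum instanton uniformly. On periodic lattices we prove a converse. Every minimizer is such a quotient up to finitely many staggered terms, and these terms are absent exactly when the field is regular at infinity.

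## 1. Introduction

A Bogomol'nyi bound reduces the search for energy minimizers to a first-order equation. Yang–Mills instantons [1] and BPS monopoles [2] are the standard examples, and the two-dimensional $O(3)$ sigma model is among the simplest. For a unit vector field $\mathbf n$, put $f=(n^1+in^2)/(1+n^3)$. The energy and the topological quantum number are

$$E=\int\mathcal E\,d^2x,\qquad \mathcal E=\tfrac12|\nabla\mathbf n|^2=4\,\frac{|f_z|^2+|f_{\bar z}|^2}{(1+|f|^2)^2},\tag{1}$$

$$4\pi N=\int\mathcal J\,d^2x,\qquad \mathcal J=4\,\frac{|f_z|^2-|f_{\bar z}|^2}{(1+|f|^2)^2}.\tag{2}$$

Thus $E\ge4\pi|N|$. Belavin and Polyakov [3] showed that, for $N>0$, equality holds exactly for the rational functions of degree $N$. These depend on $4N+2$ real parameters.

This structure is hard to keep on a lattice. Berg and Lüscher [4] defined an integer charge for lattice spins. Ward [5] found a nearest-neighbour energy obeying $E\ge4\pi|N|$ and showed that it never attains the bound for $N\neq0$. He contrasted this with one-dimensional kinks [6], which can attain their bound at every position. Leese [7] attained the bound after imposing radial symmetry. The action of Bietenholz, Gerber, Pepe and Wiese [8] is the total absolute charge, so it does not tend to (1) on general smooth fields. The fixed-point action of Hasenfratz and Niedermayer [9, 10] has scale-invariant instantons, but it has infinitely many couplings.

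A different approach comes from the discrete complex analysis of Mercat [11, 12] and of Bobenko and Günther [13]. Kamata, Sekiguchi and Tadokoro [14] weighted the discrete Dirichlet energy of $f$ by a ratio $W$ of spherical to planar areas. For orthogonal diagonals they showed that discrete holomorphic functions solve the Euler–Lagrange equation. On a family of rhombic lattices they showed that the discrete power $z^{(N)}$ has energy $4\pi N$. They left non-orthogonal diagonals and discrete meromorphic functions open.

Their model has two further limitations. It uses one stereographic chart, so it is not $O(3)$-invariant. Its inequality also needs $W\ge0$, which can fail. Indeed, the quadrilateral with consecutive vertices $0,i,2,2+i$ has zero planar and nonzero spherical signed area, so $W$ is unbounded below near it.

The aim of this paper is to construct an $O(3)$-invariant energy $E_\Lambda$ of fixed finite range with the following properties.

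**(I)** On every quad-graph of bounded geometry, each admissible field of finite energy has an integer charge $N$, and $E_\Lambda\ge4\pi|N|$. On smooth fields, $E_\Lambda$ tends to (1) as the mesh tends to zero.

**(II)** A nonconstant field attaining the bound is a quotient of two discrete holomorphic functions, or of two discrete anti-holomorphic functions.

**(III)** Take a generic rational function of degree $N$, and replace each $z^k$ in its numerator and denominator by $z^{(k)}$. On every sufficiently fine parallelogram-graph, the resulting field has charge $N$ and energy exactly $4\pi N$. This gives $4N+2$ real parameters, and every Belavin–Polyakov instanton is a uniform limit of such fields.

**(IV)** On a periodic parallelogram lattice, the minimizers of each charge form a finite-dimensional set. Those of positive charge that are regular at infinity are quotients of discrete polynomials.

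To our knowledge, no $O(3)$-invariant energy of finite range with continuum limit (1) was previously known to attain the bound for $N\ne0$. The idea of saturating the bound with discrete holomorphic functions is due to [14], and homogeneous coordinates are the usual device of the $\mathbb CP^1$ model. Describing a projective configuration through a linear equation for its lifts is familiar from discrete Koenigs nets [15] and vector-relation configurations [16].

Section 2 recalls the discrete complex analysis that we need. Section 3 defines the energy and proves (I). Sections 4, 5 and 6 prove (II), (III) and (IV), respectively. Section 7 contains final remarks, and Appendix A supplies a growth estimate.

## 2. Discrete complex analysis on the medial graph

Let $\Lambda$ be an edge-to-edge decomposition of $\mathbb C$ into convex quadrilaterals, with $0\in V(\Lambda)$. Bounded geometry means that the sides lie in $[c_0\delta,\delta]$ and the angles in $[c_0,\pi-c_0]$, for a fixed $c_0>0$. We take $\delta\le1$ and write $|z|_+=1+|z|$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $c_0$.

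The vertices of the medial graph $X$ are the midpoints of the edges of $\Lambda$. Its faces are a parallelogram $F_Q$ in each quadrilateral $Q$ and a polygon $F_v$ around each vertex $v$. Each edge of $X$ belongs to exactly one $F_Q$. The vertices of $F_Q$ can be written as

$$x_{1,3}=z_Q\pm\alpha/2,\qquad x_{2,4}=z_Q\pm\beta/2,$$

where $\alpha,\beta$ depend on $Q$. We put $z_F=z_Q$ for $F=F_Q$ and $z_F=v$ for $F=F_v$. Every face of $X$ has boundedly many edges, diameter $O(\delta)$, and area at least $c\delta^2$.

For a vector-valued function $\Psi$ on $V(X)$, define $\partial_Q\Psi$, $\bar\partial_Q\Psi$ and $S_Q\Psi$ by

$$\begin{aligned}\Psi(x_1)-\Psi(x_3)&=\alpha\,\partial_Q\Psi+\bar\alpha\,\bar\partial_Q\Psi,\\ \Psi(x_2)-\Psi(x_4)&=\beta\,\partial_Q\Psi+\bar\beta\,\bar\partial_Q\Psi,\\ S_Q\Psi&=\Psi(x_1)-\Psi(x_2)+\Psi(x_3)-\Psi(x_4).\end{aligned}\tag{3}$$

We call $\Psi$ *holomorphic* on $Q$ if $\bar\partial_Q\Psi=S_Q\Psi=0$. Equivalently, it agrees with a complex affine function on $x_1,\dots,x_4$. It is *anti-holomorphic* if $\bar\Psi$ is holomorphic.

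This is Mercat's notion in medial form. Let $b_\pm$ and $w_\pm$ be the black and white vertices of $Q$. A function $g$ on $V(\Lambda)$ satisfies

$$\frac{g(b_+)-g(b_-)}{b_+-b_-}=\frac{g(w_+)-g(w_-)}{w_+-w_-}\tag{4}$$

if and only if its *midpoint average*, equal to $\frac12(g(b)+g(w))$ at the midpoint of $bw$, is holomorphic on $Q$. Conversely, if all $S_Q\Psi$ vanish, the equations $g(b)+g(w)=2\Psi$ are consistent around each face. Hence every holomorphic $\Psi$ is such an average.

If all faces of $\Lambda$ are parallelograms, we call it a *parallelogram-graph*. In that case the discrete exponential [12, 13]

$$\prod_j\frac{1+\lambda\gamma_j/2}{1-\lambda\gamma_j/2}=\sum_{k\ge0}\frac{\lambda^k}{k!}z^{(k)}(v)\tag{5}$$

is well defined and satisfies (4). Here the $\gamma_j$ are the edge vectors of any path from $0$ to $v$. Formula (5) defines the discrete powers $z^{(k)}$.

The logarithm of (5) is $\lambda v+\sum_{l=3,5,\dots}\lambda^lu_l(v)/(2^{l-1}l)$, where $u_l(v)=\sum_j\gamma_j^l$. We have $u_l=O(\delta^{l-1}|v|_+)$, and $u_l$ changes by at most $\delta^l$ along an edge. The difference $z^{(k)}-v^k$ is a combination of monomials $v^ju_{l_1}\cdots u_{l_s}$ with $s\ge1$ and $j+\sum l_i=k$. Therefore, with constants depending on $k$,

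$$z^{(k)}-v^k=O(\delta^2|v|_+^{k-2}),\quad\text{and its change along an edge is }O(\delta^3|v|_+^{k-3}).\tag{6}$$

A *field* is a map $\mathbf n:V(X)\to S^2$. A *lift* of it is a nowhere vanishing function $\Psi=(\Psi^0,\Psi^1)$ with $\Psi^1/\Psi^0=f$. We write $\langle\cdot,\cdot\rangle$ for the Hermitian product on $\mathbb C^2$, antilinear in the first slot, and $\wedge$ for the determinant. Rotations act on lifts through $SU(2)$, and one reflection acts by complex conjugation. After a suitable rotation taking $\mathbf n(x)$ to $f=0$, the stereographic coordinate of $\mathbf n(y)$ is

$$f_x(y)=\frac{\Psi(x)\wedge\Psi(y)}{\langle\Psi(x),\Psi(y)\rangle}.\tag{7}$$

## 3. The invariant energy and the area on quad-graphs

For a closed edge path $x_1,\dots,x_m,x_{m+1}=x_1$ in $X$, put $\Pi=\prod_j\langle\Psi(x_j),\Psi(x_{j+1})\rangle$. A change of lift multiplies $\Pi$ by a positive number. Following [4], we exclude exceptional fields, and call $\mathbf n$ *admissible* if $\Pi(\partial F)\notin(-\infty,0]$ for every face $F$. The signed spherical area of a face is then

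$$a_F=2\operatorname{Arg}\Pi(\partial F),$$

where $\partial F$ is oriented counterclockwise.

For the lift $(1,f)$, the factors of $\Pi$ are $1+\overline{f(x_j)}f(x_{j+1})$. Rotating one spin to $f=0$, we obtain

$$|\operatorname{Arg}\Pi|\le C\ell^2,\qquad \ell=\sum_j|\mathbf n(x_{j+1})-\mathbf n(x_j)|.\tag{8}$$

If $|f|\le t$ on the vertices of $F$ and $t$ is small, the same expression gives

$$a_F=4\operatorname{area}(f(F))+O(t^4).\tag{9}$$

Here $f(F)$ is the polygon with vertices $f(x_j)$, and its area is signed.

Put

$$s_Q=\sum_{xy\in\partial F_Q}|\mathbf n(x)-\mathbf n(y)|^2,\qquad T(\rho)=\sum_{|z_Q|\ge\rho}s_Q.$$

We first show that $\sum s_Q<\infty$ implies

$$\sum_Fa_F=4\pi N,\qquad N\in\mathbb Z.\tag{10}$$

The sum converges absolutely by (8). Let $D_t$ be the union of the faces of $X$ that meet the disc $|z|\le t$. Let $\ell(t)$ be the sum of $|\mathbf n(x)-\mathbf n(y)|$ over the edges of $\partial D_t$. Each interior edge contributes a positive factor to $\prod_{F\subset D_t}\Pi(\partial F)$. By (8), the sum $\sum_{F\subset D_t}a_F$ therefore lies within $C\ell(t)^2$ of $4\pi\mathbb Z$.

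For large $t$, the boundary $\partial D_t$ has $O(t/\delta)$ edges, and a given edge belongs to it only for $t$ in an interval of length $O(\delta)$. The Cauchy–Schwarz inequality gives

$$\int_\rho^{2\rho}\ell(t)^2\,\frac{dt}t\le C\bigl(T(\rho/2)-T(4\rho)\bigr).$$

The right-hand side tends to zero, which proves (10). It also follows that, for every large $\rho$, some $t\in[\rho,2\rho]$ satisfies

$$\Bigl|\sum_{F\not\subset D_t}a_F\Bigr|\le C\bigl(T(\rho/2)-T(4\rho)\bigr).\tag{11}$$

We now define the energy. It contains a small number $\epsilon$, a large number $r$ and a small number $\kappa$. They will be fixed in this order and depend only on $c_0$.

Let $B_Q$ be the set of quadrilaterals sharing a vertex with $Q$, including $Q$ itself. Let $V_Q$ be the set of midpoints of their sides. Put

$$\sigma_Q=\sum_{Q'\in B_Q}s_{Q'},\qquad \tau_Q=\min_{Q'\in B_Q\setminus\{Q\}}(s_Q+s_{Q'}),\qquad \eta_Q=\min\{\epsilon,\sigma_Q^{1/5}\}.$$

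The averaged area is

$$A_Q=\sum_{F:\,|z_F-z_Q|\le r\delta}\frac{a_F}{\nu_F},\qquad \nu_F=\#\{Q:|z_F-z_Q|\le r\delta\}.\tag{12}$$

We have $cr^2\le\nu_F\le Cr^2$, and $\sum_QA_Q=\sum_Fa_F$ when the latter converges absolutely.

Next we measure how far $\mathbf n$ is from having a slowly varying holomorphic lift near $Q$:

$$p_Q^+=\min_\Psi\Biggl[\sum_{Q'\in B_Q}\frac{8\operatorname{area}(Q')\,|\bar\partial_{Q'}\Psi|^2+|S_{Q'}\Psi|^2}{\#B_{Q'}}+(\operatorname{osc}\Psi-\eta_Q)_+^2\Biggr].\tag{13}$$

Here $\Psi$ runs over the functions on $V_Q$ with $\max|\Psi|=1$ such that each $\Psi(x)$ lies in the complex line representing $\mathbf n(x)$. Also, $\operatorname{osc}\Psi=\max_{x,y}|\Psi(x)-\Psi(y)|$ and $u_+=\max\{u,0\}$. The minimum is over a compact set of bounded dimension, and it is continuous in the spins.

Define $p_Q^-$ in the same way with $\partial$ in place of $\bar\partial$, and put $p_Q=\min\{p_Q^+,p_Q^-\}$. Our energy is

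$$E_\Lambda=\sum_Qe_Q,\qquad e_Q=|A_Q|+p_Q+\bigl(\kappa\sigma_Q-\min\{|A_Q|+p_Q,\ \tau_Q\}\bigr)_+.\tag{14}$$

The first two terms correspond to the splitting $\mathcal E=|\mathcal J|+(\mathcal E-|\mathcal J|)$. The third removes degenerate fields and will disappear in the continuum limit.

The density $e_Q$ depends only on the spins within distance $(r+C)\delta$ of $z_Q$. It is invariant under rotations of the spins. A reflection reverses $A_Q$ and exchanges $p_Q^+$ with $p_Q^-$, so $e_Q$ is $O(3)$-invariant. It is also unchanged when $\Lambda$ and $\delta$ are dilated together.

Since $e_Q\ge\kappa\sigma_Q$, finite energy implies (10), and only constant fields have zero energy. We obtain the Bogomol'nyi inequality

$$E_\Lambda\ge\sum_Q|A_Q|\ge4\pi|N|.\tag{15}$$

We call a field attaining (15) a *minimizer*. A field of finite energy is a minimizer if and only if no two $A_Q$ have opposite signs and

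$$p_Q=0,\qquad \kappa\sigma_Q\le\min\{|A_Q|,\tau_Q\}\qquad\text{for all }Q.\tag{16}$$

We finish this section with the continuum limit. First note that

$$p_Q^\pm\le C\sigma_Q\tag{17}$$

for every field. This is clear when $\sigma_Q$ is bounded away from zero. When $\sigma_Q$ is small, rotate one spin to $f=0$ and use a constant multiple of $(1,f)$ in (13). Its oscillation is $O(\sigma_Q^{1/2})$, which is at most $\eta_Q$, and (17) follows.

Let $\mathbf n$ be the restriction of a fixed smooth map $\mathbb C\cup\{\infty\}\to S^2$, and let $\delta\to0$. Error terms may now depend on this map and on $r$. Put

$$\mu_Q=\sum_{Q'\in B_Q}\frac{\operatorname{area}(Q')}{\#B_{Q'}},\qquad \mu'_Q=\sum_{F:\,|z_F-z_Q|\le r\delta}\frac{\operatorname{area}(F)}{\nu_F}.$$

Both lie in $[c\delta^2,C\delta^2]$. Point masses of either size at the $z_Q$ converge to Lebesgue measure.

Rotate so that $f(z_Q)=0$. Formula (9) gives $A_Q=\mu_Q'\mathcal J(z_Q)+O(\delta^3)$. The trial function used for (17) gives $p_Q^+\le8\mu_Q|f_{\bar z}(z_Q)|^2+O(\delta^3)$.

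For the opposite inequality, let $\Psi=h\,(1,f)$ attain (13). By (17), its oscillation is $O(\delta^{2/5})$. After a constant change of phase we have $h=1+O(\delta^{2/5})$. Since $f=O(\delta)$ on $V_Q$, the second component is $f+O(\delta^{7/5})$. That component alone contributes at least $8\mu_Q|f_{\bar z}(z_Q)|^2-o(\delta^2)$ to (13). The same argument applies to $p_Q^-$, and hence

$$|A_Q|+p_Q=\mu'_Q|\mathcal J(z_Q)|+\mu_Q(\mathcal E-|\mathcal J|)(z_Q)+o(\delta^2).\tag{18}$$

Up to errors $o(\delta^2)$, both (18) and $\tau_Q$ are at least $c\delta^2\mathcal E(z_Q)$, while $\sigma_Q\le C\delta^2\mathcal E(z_Q)$. For small $\kappa$, the last term of (14) is therefore $o(\delta^2)$. By (8) and (17) we also have $e_Q=O(\delta^2|z_Q|_+^{-4})$, which controls the sum at infinity. Thus $E_\Lambda$ tends to (1), and (10) tends to (2). This proves (I).

## 4. The discrete Bogomol'nyi equation

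In this section we show that *a nonconstant minimizer has a lift $\Psi$ that is holomorphic everywhere or anti-holomorphic everywhere. A lift of this type is unique up to a constant factor, and*

$$|\Psi(y)-\Psi(x)|\le2\eta_Q|\Psi(x)|\qquad\text{for vertices }x,y\text{ of }F_Q.\tag{19}$$

Call $Q$ *flat* if $s_Q=0$. Suppose two flat quadrilaterals $Q,Q'$ share a vertex. Then $\tau_Q=0$, and (16) makes every member of $B_Q$ flat. Repeating the argument makes $\mathbf n$ constant. So at most one flat quadrilateral meets each vertex of $\Lambda$.

Since $p_Q=0$, there is a holomorphic or anti-holomorphic local lift $\Psi_Q$ on $V_Q$, with maximal norm $1$ and oscillation at most $\eta_Q\le\epsilon$. We compare two such lifts $\Psi$ and $\Phi=h\Psi$ on a quadrilateral that is not flat.

If $\Psi$ is holomorphic there, then

$$\Psi(x)\wedge\Psi(y)=\omega\,(y-x)\tag{20}$$

for all pairs of its medial vertices, with one constant $\omega\neq0$. If $\Phi$ is also holomorphic, (20) shows that $h(x)h(y)$ is the same for all pairs $x\ne y$. Hence $h$ is constant.

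If $\Phi$ were anti-holomorphic, applying (20) and its conjugate form to the two diagonals of the medial parallelogram would give

$$\frac{h(x_1)h(x_3)}{h(x_2)h(x_4)}=\frac{\bar\alpha\beta}{\alpha\bar\beta}.$$

The left-hand side is $1+O(\epsilon)$. The right-hand side has distance at least $c$ from $1$. For small $\epsilon$ this is impossible. Thus the two lifts have the same type and are proportional.

Now let $\psi_Q$ be the restriction of $\Psi_Q$ to $F_Q$. At the common midpoint of two adjacent quadrilaterals, their functions $\psi$ differ by a nonzero factor. Fix a vertex $v$, and choose a quadrilateral $Q$ at $v$, taking the flat one if there is one. By the comparison above, every $\psi_{Q'}$ at $v$ has the type of $\Psi_Q$ and is proportional to its restriction. The product of the factors around $v$ is therefore $1$.

Since the plane is simply connected, constant multiples of the $\psi_Q$ fit together into a global lift of a single type. Inequality (19) holds because $|\Psi_Q|\ge1-\epsilon\ge\frac12$.

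The ratio of two global lifts of the same type is constant on each non-flat quadrilateral. Those at a vertex $v$ form a connected chain containing all the edges at $v$. So the ratio is constant everywhere, and (II) follows.

The equation can also be written without lifts. Suppose that no quadrilateral is flat and that $f$ is finite. A holomorphic lift exists on $Q$ exactly when $f$ preserves the cross-ratio of $F_Q$. By (20), these lifts fit together exactly when

$$\prod_{xy\in\partial F_v}\frac{(f(u)-f(x))(u-y)}{(f(u)-f(y))(u-x)}=1\qquad\text{for every }v.\tag{21}$$

In each factor, $u$ is either of the other two vertices of the $F_Q$ containing $xy$. There is thus one complex equation for each face of $X$.

We shall compute charges as follows. Suppose a lift satisfies (19), and that

$$\Psi(x)=P_dx^d+O(|x|^{d-1})\quad\text{as }x\to\infty,\qquad P_d\ne0,\tag{22}$$

with an error constant depending on $\Psi$. For small $\epsilon$, the field is admissible and $a_F=2\sum_{xy\in\partial F}\operatorname{Arg}\langle\Psi(x),\Psi(y)\rangle$ holds as an equality of real numbers. The sum over $D_t$ then reduces to a sum over $\partial D_t$.

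Rotate $P_d$ to a multiple of $(1,0)$. Then $f=O(|x|^{-1})$, so each boundary term is $\operatorname{Arg}(\Psi^0(y)/\Psi^0(x))+O(t^{-2})$. For a fixed graph there are $O(t)$ such terms, and $\Psi^0$ winds $d$ times along $\partial D_t$. Hence

$$\sum_{F\subset D_t}a_F\longrightarrow4\pi d.\tag{23}$$

## 5. Discrete rational functions on parallelogram-graphs

Let $P(z)=\sum_{k=0}^NP_kz^k$, with $P_k\in\mathbb C^2$ and $N\ge1$. Put $R=P^1/P^0$ and $\Omega=P\wedge P'$. We call $P$ *generic* if $\Omega$ has degree $2N-2$ and no multiple zero. Then $P$ has no zero and $R$ has degree $N$. This says that the critical points of $R$ are finite and simple, so the generic maps form a dense open subset of the rational maps of degree $N$.

Let $\Lambda$ be a parallelogram-graph, and define

$$\Psi_P=\text{the midpoint average of }\sum_{k=0}^NP_kz^{(k)}.\tag{24}$$

We prove the following precise form of (III).

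*For each compact set $\mathcal K$ of generic polynomials of degree $N$, there is $\delta_0=\delta_0(\mathcal K,c_0)>0$ with the following property. If $\delta<\delta_0$ and $P\in\mathcal K$, then $\Psi_P$ is the lift of an admissible field $\mathbf n_P$ of charge $N$, and $E_\Lambda(\mathbf n_P)=4\pi N$. This field differs from the continuum instanton $R$ by at most $C_{\mathcal K}\delta^2$, uniformly on $V(X)$.*

We write $O_P$ when a constant may depend on $\mathcal K$ and $r$. The plain constants must stay independent of both, since one choice of $r$ and $\kappa$ has to serve every $N$.

Let $\gamma_x$ be the edge vector of $\Lambda$ with midpoint $x$, and write $\Psi=\Psi_P$. Taylor's formula and (6) give

$$\Psi(x)=P(x)+\tfrac18\gamma_x^2P''(x)+\xi(x),\qquad \xi(x)=O_P(\delta^2|x|_+^{N-2}).\tag{25}$$

The change of $\xi$ across a face of $X$ is $O_P(\delta^3|x|_+^{N-3})$. As $|P(x)|$ is comparable to $|x|_+^N$, the function $\Psi$ has no zero for small $\delta$, and the uniform approximation follows.

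For vertices $x,y$ of a common face, (25) and the identity $P\wedge P''=\Omega'$ yield

$$\begin{aligned}\Psi(x)\wedge\Psi(y)&=(y-x)\Omega(x)+\theta_{xy}\Omega'(x)+O_P(\delta^3|x|_+^{2N-3}),\\ \theta_{xy}&=\tfrac12(y-x)^2+\tfrac18(\gamma_y^2-\gamma_x^2).\end{aligned}\tag{26}$$

Fix $Q$ and put $z=z_Q$. Introduce an affine function and its size near $z$:

$$L(x)=\frac{\Omega(z)+(x-z)\Omega'(z)}{|P(z)|^2},\qquad M=|L(z)|+r\delta|L'|.$$

Genericity implies that $|\Omega|+|\Omega'|$ is comparable to $|z|_+^{2N-2}$. Thus, for small $\delta$,

$$c_{\mathcal K}\,\delta\,|z|_+^{-2}\le M\le C_{\mathcal K}|z|_+^{-2}.\tag{27}$$

Within distance $(r+C)\delta$ of $z$, we have $|L|\le CM$ and $\langle\Psi(x),\Psi(y)\rangle=|P(z)|^2(1+O_P(\delta))$. Combining (7), (26) and (27), we obtain

$$f_x(y)=(y-x)L(x)+\theta_{xy}L'+O_P(\delta^2M).\tag{28}$$

The middle term is $O(\delta M/r)$. We use (28) to verify (16).

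First, (28) gives $\sigma_Q\le C\delta^2M^2$ for small $\delta$. Together with (9), it also gives

$$a_F=4|L(z_F)|^2\operatorname{area}(F)+O(\delta^2M^2/r)+O_P(\delta^3M^2).$$

The mean of $|L|^2$ over the disc $|x-z|\le r\delta$ is

$$|L(z)|^2+\tfrac12r^2\delta^2|L'|^2\ge\tfrac13M^2.$$

Comparing the sum (12) with the integral over this disc, we find

$$A_Q\ge(c-C/r)\,\delta^2M^2-O_P(\delta^3M^2).$$

We fix $r$ so that $C/r\le c/2$. After decreasing $c$, we have $A_Q\ge c\delta^2M^2$ for small $\delta$. The averaging is needed because a single $a_F$ can be negative near a critical point of $R$.

Second, let $x,y$ be opposite vertices of $F_{Q'}$, where $Q'\in B_Q$. Since $Q'$ is a parallelogram, $\gamma_x^2=\gamma_y^2$. Then (28) becomes

$$f_x(y)=(y-x)L(z_{Q'})+O_P(\delta^2M),$$

and so $s_{Q'}^{1/2}\ge c\delta|L(z_{Q'})|-O_P(\delta^2M)$. For $Q'\neq Q$ we have $|z_{Q'}-z|\ge c\delta$. Consequently,

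$$|L(z)|+|L(z_{Q'})|\ge\max\{|L(z)|,\,c\delta|L'|\}\ge cM/r.$$

Hence $\tau_Q\ge c\delta^2M^2/r^2$ for small $\delta$. We can now fix $\kappa$, depending only on $c_0$, so that

$$2\kappa\sigma_Q\le\min\{A_Q,\tau_Q\}.\tag{29}$$

Third, $\sigma_Q\ge\tau_Q$ and (27) give

$$\eta_Q\ge\min\bigl\{\epsilon,\ c_{\mathcal K}(\delta/|z|_+)^{4/5}\bigr\}.$$

By (25), the oscillation of the normalized restriction of $\Psi$ to $V_Q$ is $O_P(\delta/|z|_+)$. This is at most $\eta_Q/2$ for small $\delta$, uniformly in $Q$. Since $\Psi$ is holomorphic, $p_Q^+=0$.

Thus $e_Q=A_Q$ for every $Q$. The lift satisfies (19) and (22), and $\sum s_Q<\infty$ by (27). Formula (23) now gives

$$E_\Lambda(\mathbf n_P)=\sum_Fa_F=4\pi N,\tag{30}$$

as claimed.

The midpoint averages of the $z^{(k)}$ are linearly independent, because they have different orders of growth. By the uniqueness in Section 4, $\mathbf n_P$ therefore determines $P$ up to a scalar. The solutions are parametrized injectively by an open subset of $\mathbb CP^{2N+1}$, which has real dimension $4N+2$. In particular, their positions and sizes vary continuously with no Peierls–Nabarro barrier.

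By dilation invariance, such families exist for every $N$ on any fixed parallelogram-graph. Reflection gives the negative charges. Since generic maps are dense, a diagonal sequence approximates any given rational map uniformly as $\delta\to0$.

These fields also solve the Euler–Lagrange equation. Move finitely many spins by a small amount $t$. The charge is unchanged, the $A_Q$ stay positive, and the last term of (14) stays zero by (29). The energy therefore changes by $\sum p_Q$. Using a perturbed lift in (13), we see that this change is $O(t^2)$. So $E_\Lambda$ is differentiable at $\mathbf n_P$, with zero first variation.

## 6. Periodic lattices

Let $V(\Lambda)=\mathbb Z\alpha+\mathbb Z\beta$, where $\alpha,\beta$ are linearly independent over $\mathbb R$. The diagonals are orthogonal only when $|\alpha|=|\beta|$, which is the rhombic case of [14]. Constants in this section may depend on the lattice and the field.

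For $v=m_1\alpha+m_2\beta$, put

$$\chi=(-1)^{m_1+m_2},\qquad \zeta=m_1/\alpha+m_2/\beta.$$

Define $\zeta^{(k)}$ by (5), with each $\gamma_j$ replaced by $1/\gamma_j$. Substitution shows that $\chi\zeta^{(k)}$ satisfies (4). These staggered functions are analogous to the doublers of a lattice Dirac operator.

Call a field *regular at infinity* if, for each $k$, its $k$-th differences with step $\alpha$ are $O(|x|^{-k})$. The restriction of any smooth map on the Riemann sphere has this property. We prove the following precise form of (IV).

*Every minimizer of charge $N\ge1$ has a lift that is the midpoint average of*

$$g=\sum_{k=0}^NP_kz^{(k)}+\chi\sum_{k=1}^N\tilde P_k\zeta^{(k)},\qquad P_k,\tilde P_k\in\mathbb C^2,\quad P_N\ne0.\tag{31}$$

*It is regular at infinity if and only if all the $\tilde P_k$ vanish.*

Take any nonconstant minimizer. After a reflection if necessary, it has a holomorphic lift $\Psi$. We first show that $\Psi$ has polynomial growth.

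The $A_Q$ have a common sign, so (16) gives

$$\kappa T(3\rho)\le\Bigl|\sum_{|z_Q|\ge3\rho}A_Q\Bigr|.$$

For large $\rho$, this sum differs from the one in (11) only through faces in the annulus $\rho\le|z|\le3\rho+C\delta$. Estimating those faces by (8), we get

$$T(4\rho)\le C\bigl(T(\rho/2)-T(4\rho)\bigr).$$

Thus $T(4\rho)\le\frac C{C+1}T(\rho/2)$, and $T$ decays like a negative power of $\rho$.

The graph $X$ is combinatorially a square grid. Two points of the annulus $\rho\le|z|\le2\rho$ have effective resistance $O(\log\rho)$ within a slightly larger annulus. So the squared oscillation of $\mathbf n$ there is at most $CT(\rho/2)\log\rho$. Summing the oscillations over dyadic annuli shows that $\mathbf n$ has a limit at infinity.

Rotate this limit to $f=0$. Then $|\Psi^0|\ge|\Psi|/2$ far from the origin. By (19) and the decay of $T$, there is $q>0$ such that

$$\Psi^0(y)/\Psi^0(x)=1+O(|x|^{-q})\tag{32}$$

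along the edges of $X$.

Let $g$ be a solution of (4) with midpoint average $\Psi$. The midpoints of the $\alpha$-edges form a translate of $V(\Lambda)$. On it, $\Psi$ is an average of two translates of $g$, and so it satisfies (4). The same holds for the $\beta$-edges. Appendix A and (32) now show that $\Psi^0$ has polynomial growth. Hence so do $\Psi$ and $g$.

The Fourier symbol of (4) vanishes only at $(0,0)$ and $(\pi,\pi)$, as computed in Appendix A. Therefore $g=G+\chi\tilde G$, where $G,\tilde G$ are polynomials in $m_1,m_2$ and both summands satisfy (4).

The leading terms of (4) show that the top homogeneous part of $G$ is a vector times a power of $z$. Likewise, that of $\tilde G$ is a vector times a power of $\zeta$. Subtracting the corresponding discrete powers and using induction, we write $g$ as in (31), with some degrees $d$ and $d'$ for the two sums. The term $\chi\zeta^{(0)}$ has zero midpoint average and can be omitted.

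On the midpoints of the $\alpha$-edges we thus have

$$\Psi=U+\chi\tilde U,\tag{33}$$

with polynomials $U,\tilde U$. Their top parts are $P_dz^d$ and $-d'\tilde P_{d'}\zeta^{d'-1}/(2\alpha)$, respectively. The sign $\chi$ changes under the step $\alpha$, whereas (19) requires $\Psi(x+\alpha)-\Psi(x)=o(|\Psi(x)|)$. Since $|\zeta|$ is comparable to $|z|$, this forces $d'-1<d$.

Hence (22) holds, and (23) shows that the charge is $d$. In particular, positive charges correspond to holomorphic lifts. This proves (31).

Next consider regularity at infinity. Let $\mathbf n_\pm$ be the unit vectors represented by $U\pm\tilde U$. They are rational functions of $m_1,m_2$, with denominators asymptotic to $|P_N|^2|z|^{2N}$. Their $k$-th differences are therefore $O(|x|^{-k})$. The same applies on the $\beta$-edges, so the field is regular if all the $\tilde P_k$ vanish.

Conversely, suppose the field is regular. Write

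$$\mathbf n=\tfrac12(\mathbf n_++\mathbf n_-)+\chi\mathbf w,\qquad \mathbf w=\tfrac12(\mathbf n_+-\mathbf n_-).$$

If $\mathbf w\neq0$, it has a nonzero homogeneous leading term of some degree $-j$. The $k$-th difference of $\chi\mathbf w$ has the same leading term multiplied by $(-2)^k\chi$. For $k>j$ this contradicts regularity. So $\mathbf n_+=\mathbf n_-$, which means $U\wedge\tilde U=0$.

Suppose $\tilde U\ne0$. Then $U$ and $\tilde U$ are scalar polynomial multiples of one polynomial vector $Y$ with coprime components. The top part of $Y$ must be both a vector times a power of $z$ and a vector times a power of $\zeta$. These linear forms are not proportional, because $\alpha^2\ne\beta^2$. Hence $Y$ is constant. By (20), every quadrilateral would then be flat, a contradiction. Thus $\tilde U=0$, and all the $\tilde P_k$ vanish.

Together with Section 5, this proves a lattice form of the Belavin–Polyakov theorem. *The minimizers of charge $N\geq1$ that are regular at infinity are parametrized injectively by a subset of $\mathbb CP^{2N+1}$ with nonempty interior.*

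Finally, the staggered terms produce no spurious continuum limits. Consider minimizers of a fixed charge $N\ge1$ on dilates of one lattice, with $\delta\to0$. By (31), each lift is given on four sublattices of $X$ by four polynomials of degree at most $N$ in $\operatorname{Re}x,\operatorname{Im}x$. Every $F_Q$ has one vertex in each sublattice. Normalize the largest coefficient to have modulus one, and pass to a convergent subsequence.

Since $\sum\sigma_Q\le4\pi N/\kappa$, every disc contains quadrilaterals with $\eta_Q\to0$. By (19), the four limiting polynomials agree on a dense set, so they are a single nonzero polynomial. It is holomorphic, because the polynomials $U$ in (33) satisfy (4). Thus the subsequence converges to a rational function of degree at most $N$, locally uniformly away from at most $N$ points.

## 7. Final remarks

We have constructed one $O(3)$-invariant energy of finite range that attains the Bogomol'nyi bound in every sector, with all the Belavin–Polyakov parameters. Its explicit minimizers are discrete meromorphic functions, and the diagonals of the graph need not be orthogonal. Thus both extensions proposed in [14] are obtained, with (14) in place of the weighted energy used there.

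The energy is less simple than that of [14]. It contains a local minimization, it is not differentiable everywhere, and we have not optimized $r$. The continuum limit is proved for smooth fields, as in [14], and for minimizers on periodic lattices. We do not claim $\Gamma$-convergence. Section 5 treats generic instantons that are large compared with the mesh, and obtains the others as limits. Existence on quad-graphs that are not parallelogram-graphs remains open, as does the classification without periodicity.

## Appendix A. Growth of a slowly varying discrete holomorphic function

Let $h$ satisfy (4) on $\mathbb Z\alpha+\mathbb Z\beta$ and have only finitely many zeros. Suppose that $h(v')/h(v)=1+O(|v|^{-q})$ along edges, where we may assume $0<q<1$. We show that $h$ has polynomial growth.

Put

$$D_1u(v)=\frac{u(v+\alpha+\beta)-u(v)}{\alpha+\beta},\qquad D_2u(v)=\frac{u(v+\beta)-u(v+\alpha)}{\beta-\alpha},$$

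and $D=D_1-D_2$. Equation (4) reads $Dh=0$. The symbol of $D$ is

$$2i\,e^{i(k_1+k_2)/2}\left(\frac{\sin\frac{k_1+k_2}2}{\alpha+\beta}-\frac{\sin\frac{k_2-k_1}2}{\beta-\alpha}\right).$$

The two denominators are linearly independent over $\mathbb R$. So the symbol vanishes on the torus only at $(0,0)$ and $(\pi,\pi)$, and its real differential is invertible at both points. The symbol of $D_1$ also vanishes at both.

Let $K$ be the inverse Fourier transform of the reciprocal symbol of $D$. The transforms of $K$ and $D_1K$ have singularities of orders $-1$ and $0$ at these two points and are smooth elsewhere. The standard dyadic estimate gives the Cauchy kernel bounds (compare [13])

$$K=O(|v|_+^{-1}),\qquad D_1K=O(|v|_+^{-2}).\tag{A.1}$$

For large $v$, put $\varphi_j=D_j\log h$, using a local branch of the logarithm. Put $\varphi_j=0$ at the remaining vertices. Then $\varphi_j=O(|v|^{-q})$, and $D_2\varphi_1=D_1\varphi_2$ outside a finite set.

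For large $v$ we also have $D_jh=h\varphi_j\,(1+O(|v|^{-q}))$. Since $D_1h=D_2h$, the function $\psi=\varphi_1-\varphi_2$ satisfies

$$|\psi|\le C|v|^{-q}|\varphi_1|,\qquad D\varphi_1=D_1\psi+s,\tag{A.2}$$

where $s$ has finite support. It follows that

$$\varphi_1=K*s+(D_1K)*\psi.\tag{A.3}$$

Indeed, the difference of the two sides is annihilated by $D$ and tends to zero at infinity. Its Fourier transform is supported at two points, so it vanishes.

Suppose that $\varphi_1=O(|v|^{-q'})$ with $0<q'\le1$. Then $\psi=O(|v|^{-q-q'})$, and (A.1) and (A.3) give

$$\varphi_1=O(|v|^{-1})+O(|v|^{-q-q'}\log|v|).$$

We may therefore replace $q'$ by $\min\{1,q'+q/2\}$. Starting from $q'=q$, finitely many steps yield $\varphi_1,\varphi_2=O(|v|^{-1})$. Summing along a path of diagonals that follows a ray, we obtain $\log|h(v)|=O(\log|v|)$, as required.
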